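\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\hb}{\widehat{\mathfrak b}}
\newcommand{\hn}{\widehat{\mathfrak n}_+}
\newcommand{\hp}{\widehat{\mathfrak p}}
\newcommand{\hV}{\widehat V}
\newcommand{\tV}{\widetilde V}
\newcommand{\tT}{\widetilde T}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\Lg}{\mathbf L\mathfrak g}
\newcommand{\onto}{\twoheadrightarrow}

\title{A Short Proof of Naoi's Theorems on Graded Limits\\ of Minimal Affinizations in Type $D$}
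\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naoi described the graded limit of a regular minimal affinization of type $D$ in two ways: as a generalized Demazure module, and by generators and relations. We give a simpler proof of both descriptions. The highest weight is cut into pieces of level one. The quantum part of the argument then involves only fundamental modules, and the classical part follows from a general presentation theorem whose only deep input is the ordinary Demazure character formula.

\smallskip\noindent
\emph{Key words:} minimal affinizations; current algebras; Demazure modules

\noindent
\emph{Mathematics Subject Classification:} 17B37; 17B10; 17B67
\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and $U_q(\Lg)$ its quantum loop algebra. Among the finite-dimensional simple $U_q(\Lg)$-modules with a given highest weight $\lambda$, those that are smallest as $U_q(\g)$-modules are Chari's minimal affinizations~\cite{C95}. Setting $q=1$ and moving the spectral parameter to the origin turns such a module into a module over $\g[t]=\g\otimes\C[t]$ with the same character, its graded limit. For Kirillov--Reshetikhin modules these limits were studied in \cite{C01,CM}. Moura \cite{Mo} conjectured their structure in general and proved several cases, and Naoi settled types $ABC$ in \cite{N13} and the regular case of type $D$ in~\cite{N14}.

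In type $D_n$ the regular minimal affinizations belong to three families $L_q(\bpi_s)$, one for each end $s$ of the Dynkin diagram. The main theorems of \cite{N14} identify the graded limit $L(\bpi_s)$ with a generalized Demazure module $D$, and with a module $M_s(\lambda)$ given by generators and relations. We reprove them for all $\lambda$ and $s$. As in \cite{N14}, we construct surjections
\begin{equation}\label{eq:cycle}
M_s(\lambda)\onto L(\bpi_s)\onto D\onto M_s(\lambda).
\end{equation}
The first is easy, and we follow Moura. The other two are simplified by three observations.

First, one rule, the same for all $s$, writes $\lambda$ as a sum of \emph{columns}, each of which is a fundamental weight or a sum of two. It cuts up $\bpi_s$ and $D$ at the same time. The second surjection then takes a few lines, with no case distinctions and no Kirillov--Reshetikhin modules beyond the fundamental ones.

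Second, the defining relations of $D$ do not depend on a particular Weyl group element. Two elementary conditions on a sequence of extremal weights ensure that the module it generates is presented by powers of root vectors (Proposition~\ref{prop:pres}). Both conditions are preserved by the induction that proves this, so no intermediate module has to be computed. This replaces the induction in \cite[Section~4.2]{N14} along an explicit word in the extended affine Weyl group, and the lists of roots that go with it.

Third, the proof in \cite{N14} rests on the standard monomial theory of Bott--Samelson varieties due to Lakshmibai, Littelmann and Magyar~\cite{LLM}. The consequence that is needed follows quickly from the ordinary Demazure character formula, applied to a Dynkin diagram with extra nodes (Proposition~\ref{prop:ext}).

Several of the ideas are borrowed. Passing a presentation through a simple reflection is Joseph's method \cite[Section~3]{J}, which Naoi adapted to generalized Demazure modules. Lemmas~\ref{lem:heis} and~\ref{lem:rel} follow the corresponding step of \cite{N14}. Adding nodes in order to realize tensor products is the framing, or thickening, construction; see \cite{Li,FH} and the references there. The results we use without proof are stated in Section~\ref{sec:prelim}, and none of them is taken from \cite{N13,N14} or~\cite{LLM}.

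Section~\ref{sec:main} states the theorems and introduces the columns. Section~\ref{sec:proof} constructs the maps~\eqref{eq:cycle}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lie algebras of types $D_n$ and $D_n^{(1)}$}

Let $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be of type $D_n$, $n\ge4$, with nodes $I=\{1,\dots,n\}$. In an orthonormal basis $\epsilon_1,\dots,\epsilon_n$ of $\mathfrak h^*$,
\[
\alpha_i=\epsilon_i-\epsilon_{i+1}\ \ (i<n),\qquad \alpha_n=\epsilon_{n-1}+\epsilon_n,\qquad \Delta_+=\{\epsilon_i\pm\epsilon_j\mid i<j\}.
\]
Put $\zeta_l=\epsilon_1+\dots+\epsilon_l$. The fundamental weights are $\varpi_l=\zeta_l$ for $l\le n-2$, $\varpi_n=\frac12\zeta_n$ and $\varpi_{n-1}=\zeta_{n-1}-\varpi_n$. We write $P^+$ for the set of dominant integral weights, $w_\circ$ for the longest element of the Weyl group, and $f_\beta$ for a root vector of weight $-\beta$. Let $S=\{1,n-1,n\}$. For $s\in S$, let $I_s$ be the connected component of $I\setminus\{n-2\}$ containing $s$. The distance in the Dynkin diagram is denoted by $\dist$.

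Let $\hg=\g\otimes\C[t^{\pm1}]\oplus\C K\oplus\C d$ be the affine Lie algebra, with nodes $\widehat I=I\sqcup\{0\}$, Chevalley generators $e_i,f_i$, Borel subalgebra $\hb=\hh\oplus\hn$, and minimal parabolic subalgebras $\hp_i=\hb\oplus\C f_i$. We use the standard notation $\widehat\Delta_+$, $\widehat W$, $\widehat P^+$, $\delta$, $\Lambda_0$ and $(\,,\,)$; in particular $(\Lambda_0,\delta)=1$. For $\Lambda\in\widehat P^+$ and $\xi\in\widehat W\Lambda$, let $v_\xi$ be a nonzero vector of weight $\xi$ in the simple highest weight module $\hV(\Lambda)$. Every integral weight of positive level lies in $\widehat W\widehat P^+$.

\subsection{The $\hb$-modules $D(\xi_1,\dots,\xi_p)$}

For a sequence $\Xi=(\xi_1,\dots,\xi_p)$ in $\widehat W\widehat P^+$, put
\[
v_\Xi=v_{\xi_1}\otimes\dots\otimes v_{\xi_p},\qquad D(\Xi)=U(\hb)v_\Xi .
\]
If all $\xi_k$ are dominant for $\g$, then $v_\Xi$ and $v_{w_\circ\Xi}$ are highest and lowest weight vectors of the same simple $\g$-module. Hence
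\begin{equation}\label{eq:w0}
D(w_\circ\xi_1,\dots,w_\circ\xi_p)=U(\g[t])v_\Xi .
\end{equation}

In the rest of this subsection we allow any symmetrizable Kac--Moody algebra. Let $T$ be a finite-dimensional subspace of an integrable module, stable under $e_i$ and $\alpha_i^\vee$. Put
\[
F_iT=\sum_{r\ge0}f_i^rT,\qquad \chi_i(T)=\tr\big(\alpha_i^\vee+1\mid T\big).
\]
Thus $F_iT$ is the module generated by $T$ over $\mathfrak{sl}_2=\langle e_i,\alpha_i^\vee,f_i\rangle$.

\begin{Lemma}\label{lem:sl2}
We have $\dim F_iT\le\chi_i(T)$. If equality holds, then every linear map from $T$ to an integrable $\mathfrak{sl}_2$-module $N$ that commutes with $e_i$ and $\alpha_i^\vee$ extends to an $\mathfrak{sl}_2$-homomorphism $F_iT\to N$.
\end{Lemma}

\begin{proof}
Let $E_k$ be the simple $\mathfrak{sl}_2$-module of dimension $k+1$. As a module over $\langle e_i,\alpha_i^\vee\rangle$, the space $T$ is a direct sum of strings $\C_m\otimes E_k$, where $\C_m$ is a line of weight $m$. A map from such a string to $N$ is a highest weight vector of weight $m$ in $N\otimes E_k^*$. Applied to the inclusion of $T$ in the ambient module, this shows that $m\ge0$. It also shows that every such map extends to $E_m\otimes E_k$. This module is generated by the string and has dimension $(m+1)(k+1)=\chi_i(\C_m\otimes E_k)$.

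So $T$ generates an $\mathfrak{sl}_2$-module $\overline T$ of dimension $\chi_i(T)$ to which all the maps in question extend. The inclusion of $T$ extends to a surjection $\overline T\to F_iT$, and both claims follow.
\end{proof}

If $u$ is the highest weight vector of an integrable highest weight module, the subspaces $F_{i_1}\cdots F_{i_r}(\C u)$ are its ordinary Demazure modules. Taking dimensions in the Demazure character formula gives the following.

\begin{Theorem}[{\cite[Chapter~VIII]{Ku}, \cite{Ka93}}]\label{thm:dem}
If $T$ is an ordinary Demazure module, then $\dim F_iT=\chi_i(T)$ for every~$i$.
\end{Theorem}

\subsection{Quantum loop algebras and minimal affinizations}

We write $L_q(\bpi)$ for the simple $U_q(\Lg)$-module of type~1 with Drinfeld polynomials $\bpi$, and $v_{\bpi}$ for its highest weight vector. Let $Y_{i,a}$ be the tuple of polynomials with $1-au$ in position $i$ and $1$ elsewhere. Tuples are multiplied componentwise.

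\begin{Theorem}[{\cite[Section~6]{C02}, \cite[Section~9]{Ka02}}]\label{thm:cyc}
Let $V=L_q(Y_{i_1,aq^{k_1}})\otimes\dots\otimes L_q(Y_{i_p,aq^{k_p}})$. If $k_r-k_{r'}\le\dist(i_r,i_{r'})$ for all $r<r'$, then the tensor product of the highest weight vectors generates a simple submodule of $V$. If the inequality holds for all $r,r'$, then $V$ is simple.
\end{Theorem}

This is the usual criterion for tensor products of fundamental modules, combined with the fact that the normalized $R$-matrix for the nodes $i,j$ has poles only at points $q^k$ with $k\ge\dist(i,j)+2$; see also~\cite{Fu}. The opposite convention for the coproduct reverses the order of the factors, which will make no difference.

Fix $\lambda=\sum_i\lambda_i\varpi_i\in P^+$, $s\in S$, $a\in\C^\times q^\Z$ and $\varepsilon=\pm1$. Define integers $c_i$ by $c_1=0$ and
\begin{equation}\label{eq:centres}
c_j-c_i=\varepsilon(\lambda_i+\lambda_j+1)\qquad\text{if $i,j$ are adjacent and }\dist(j,s)>\dist(i,s),
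\end{equation}
and put
\[
\bpi_s=\prod_{i\in I}\ \prod_{r=1}^{\lambda_i}Y_{i,\,aq^{c_i+2r-\lambda_i-1}} .
\]
In the notation of \cite{N14}, this is $\bpi_s^{\varepsilon}(\lambda,a)$ if $s=1$ and $\bpi_s^{-\varepsilon}(\lambda,a)$ otherwise. These polynomials occur in the classification of regular minimal affinizations \cite[Theorem~6.1]{CP96}. We need neither the classification nor the regularity of $\lambda$, but only the following fact about type~$A$.

\begin{Theorem}[{\cite[Lemma~2.3, Theorem~3.1]{CP96}}]\label{thm:A}
Let $J=I\setminus I_r$ with $r\in S\setminus\{s\}$, so that $J$ is a path with an end at $s$, and let $\g_J$ be the corresponding subalgebra. Then $U_q(\Lg_J)v_{\bpi_s}$ is simple as a $U_q(\g_J)$-module.
\end{Theorem}

\subsection{Graded limits}

Let $\bpi$ be a product of tuples $Y_{i,a_0q^k}$, with $a_0\in\C^\times$ fixed and $k\in\Z$. Let $U_{\mathbf A}$ be the divided power form of $U_q(\Lg)$ over $\mathbf A=\C[q^{\pm1}]$. Specializing $U_{\mathbf A}v_{\bpi}$ at $q=1$ gives a module over $\g[t]$. Its pull-back along $x\otimes f(t)\mapsto x\otimes f(t-a_0)$ is the \emph{graded limit} $L(\bpi)$. It is generated by the image $\bar v_{\bpi}$ of $v_{\bpi}$.

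For $\mu=\sum_i\mu_i\varpi_i\in P^+$, the local Weyl module $W(\mu)$ is the $\g[t]$-module generated by a vector $v$ with the relations
\begin{equation}\label{eq:weyl}
\mathfrak n_+[t]v=0,\qquad (h\otimes t^r)v=\delta_{r0}\,\mu(h)v\ \ (h\in\mathfrak h,\ r\ge0),\qquad f_i^{\mu_i+1}v=0\ \ (i\in I).
\end{equation}
Let $V(\mu)$ be the simple $\g$-module of highest weight $\mu$, on which $t\g[t]$ acts by zero. The next lemma is standard; see \cite{C01,Mo}. Part (ii) holds because $U_{\mathbf A}$ is a Hopf subalgebra.

\begin{Lemma}\label{lem:limit}
{\rm(i)} Let $\mu$ be the highest weight of $L_q(\bpi)$. Then $L(\bpi)$ has the same character as $L_q(\bpi)$, and there are surjections $W(\mu)\onto L(\bpi)\onto V(\mu)$ respecting the generators.

{\rm(ii)} A homomorphism $L_q(\bpi)\to\bigotimes_kL_q(\bpi^k)$ with $v_{\bpi}\mapsto\bigotimes_kv_{\bpi^k}$ induces a $\g[t]$-homomorphism $L(\bpi)\to\bigotimes_kL(\bpi^k)$ with $\bar v_{\bpi}\mapsto\bigotimes_k\bar v_{\bpi^k}$.
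\end{Lemma}

\begin{Theorem}[{\cite[Theorem~A, Corollary~B]{FL}, \cite{C01}}]\label{thm:FL}
For $\mu\in P^+$, we have $W(\mu)\cong U(\g[t])v_{\mu+\Lambda_0}$, and this module has dimension $\prod_i\big(\dim L_q(Y_{i,1})\big)^{\mu_i}$.
\end{Theorem}

\section{Main theorems}\label{sec:main}

From now on $\lambda$, $s$, $a$ and $\varepsilon$ are fixed.

\subsection{Statements}

Naoi's weights $\xi^{(s)}_1,\dots,\xi^{(s)}_n$ are as follows. If $s=1$, write $\{n-1,n\}=\{m,m'\}$ with $\lambda_{m'}\le\lambda_m$, and put
\begin{gather*}
\xi^{(1)}_j=\lambda_j(\varpi_j+\Lambda_0)\quad(j\le n-2),\\
\xi^{(1)}_{n-1}=\lambda_{m'}(\varpi_{n-1}+\varpi_n+\Lambda_0),\qquad
\xi^{(1)}_n=(\lambda_m-\lambda_{m'})(\varpi_m+\Lambda_0).
\end{gather*}
If $s\ne1$, write $\{n-1,n\}=\{s,s'\}$. Let $\ell$ be the largest $j\in\{1,\dots,n-3\}$ with $\lambda_j+\dots+\lambda_{n-3}\ge\lambda_{s'}$, or $\ell=0$ if there is none, and let $\bar\lambda=\lambda_{s'}-\sum_{j=\ell+1}^{n-3}\lambda_j$. Put $\xi^{(s)}_{n-1}=0$, $\xi^{(s)}_n=\lambda_s(\varpi_s+\Lambda_0)$, and for $1\le j\le n-2$
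\[
\xi^{(s)}_j=\begin{cases}
\lambda_j(\varpi_j+\Lambda_0),& j<\ell\text{ or }j=n-2,\\
\lambda_\ell(\varpi_\ell+\Lambda_0)+\bar\lambda\varpi_{s'},& j=\ell,\\
\lambda_j(\varpi_j+\varpi_{s'}+\Lambda_0)+\delta_{\ell0}\delta_{j1}\bar\lambda(\varpi_{s'}+\Lambda_0),&\ell<j<n-2.
\end{cases}
\]

\begin{Theorem}[Naoi]\label{thm:1}
As $\g[t]$-modules, $L(\bpi_s)\cong D\big(w_\circ\xi^{(s)}_1,\dots,w_\circ\xi^{(s)}_n\big)$.
\end{Theorem}

Let $\Delta_+^{(s)}$ consist of the positive roots supported in $I\setminus I_r$ for some $r\in S\setminus\{s\}$. Let $M_s(\lambda)$ be the $\g[t]$-module generated by a vector $v$ with the relations \eqref{eq:weyl} for $\mu=\lambda$, together with
\[
(f_\beta\otimes t)v=0\qquad\text{for }\beta\in\Delta_+^{(s)}.
\]

\begin{Theorem}[Naoi]\label{thm:2}
As $\g[t]$-modules, $L(\bpi_s)\cong M_s(\lambda)$.
\end{Theorem}

\subsection{Columns}

Starting at $s$ and walking along the diagram, give each node $i$ the next $\lambda_i$ positive integers. After the trivalent node the two branches are numbered in parallel. That is, let $N_i$ be the sum of the $\lambda_j$ over the path from $s$ to $i$, both ends included, and put
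\[
C_i=\{N_i-\lambda_i+1,\dots,N_i\},\qquad
\eta_k=\sum_{i:\,k\in C_i}\varpi_i\qquad\big(1\le k\le p:=\max_iN_i\big).
\]
We call $\eta_1,\dots,\eta_p$ the \emph{columns} of $\lambda$. Their sum is $\lambda$. For example, if $n=s=5$ and $(\lambda_1,\dots,\lambda_5)=(2,1,1,2,1)$, the columns are $\varpi_5,\ \varpi_3,\ \varpi_2+\varpi_4,\ \varpi_1+\varpi_4,\ \varpi_1$. Define
\[
D=U(\g[t])\big(v_{\eta_1+\Lambda_0}\otimes\dots\otimes v_{\eta_p+\Lambda_0}\big).
\]
Up to isomorphism, $D$ does not depend on the order of the factors.

\begin{Lemma}\label{lem:col}
{\rm(i)} For some $b\in aq^\Z$ we have $\bpi_s=\bpi^1\cdots\bpi^p$, where
\[
\bpi^k=\prod_{i:\,k\in C_i}Y_{i,\,bq^{\varepsilon(2k+\dist(i,s))}}.
\]
{\rm(ii)} $D\cong D\big(w_\circ\xi^{(s)}_1,\dots,w_\circ\xi^{(s)}_n\big)$.
\end{Lemma}

\begin{proof}
(i) The exponents $\varepsilon(2k+\dist(i,s))$ with $k\in C_i$ form a progression with $\lambda_i$ terms, step $2$ and centre $\varepsilon(2N_i-\lambda_i+1+\dist(i,s))$. These centres satisfy \eqref{eq:centres}, so they differ from the $c_i$ by a constant.

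(ii) By the formulas above, the columns fall into $n$ groups, possibly empty, such that $\xi^{(s)}_j$ is the sum of the weights $\eta_k+\Lambda_0$ over the $j$th group. Two columns in one group are equal or differ by one of the minuscule weights $\varpi_1,\varpi_{s'}$. Hence no real root is positive on one of these summands and negative on another. So if $w\in\widehat W$ makes $\xi^{(s)}_j$ dominant, it makes every summand dominant. The embedding $\hV(w\xi^{(s)}_j)\hookrightarrow\bigotimes_k\hV(w(\eta_k+\Lambda_0))$ then sends $v_{\xi^{(s)}_j}$ to a nonzero multiple of $\bigotimes_kv_{\eta_k+\Lambda_0}$. Now use~\eqref{eq:w0}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

We construct the three surjections \eqref{eq:cycle}, each sending generator to generator. Their composite is then the identity, so all three are isomorphisms. Together with Lemma~\ref{lem:col}(ii), this proves Theorems~\ref{thm:1} and~\ref{thm:2}.

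\subsection{Proof for $M_s(\lambda)\onto L(\bpi_s)$}

Let $\beta\in\Delta_+^{(s)}$ be supported in $J=I\setminus I_r$, where $r\neq s$. The weight space $L_q(\bpi_s)_{\lambda-\beta}$ lies in $U_q(\Lg_J)v_{\bpi_s}$. By Theorem~\ref{thm:A}, it has the same dimension as $V(\lambda)_{\lambda-\beta}$. So the map $L(\bpi_s)\onto V(\lambda)$ of Lemma~\ref{lem:limit}(i) is injective in weight $\lambda-\beta$. Since it kills $(f_\beta\otimes t)\bar v_{\bpi_s}$, this vector is zero. The remaining relations of $M_s(\lambda)$ hold by the same lemma.

\subsection{Proof for $L(\bpi_s)\onto D$}

Form the tensor product of the fundamental modules attached to the factors in Lemma~\ref{lem:col}(i), column by column, in increasing order of $\varepsilon k$. If the factor $(i,k)$ lies in the same column as $(j,l)$ or in an earlier one, then
\[
\varepsilon\big(2k+\dist(i,s)\big)-\varepsilon\big(2l+\dist(j,s)\big)\le\big|\dist(i,s)-\dist(j,s)\big|\le\dist(i,j).
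\]
By Theorem~\ref{thm:cyc}, the factors in column $k$ have the simple tensor product $L_q(\bpi^k)$, and the product of the highest weight vectors in $\bigotimes_kL_q(\bpi^k)$ generates a copy of $L_q(\bpi_s)$.

The first statement and Theorem~\ref{thm:FL} show that $L(\bpi^k)$ has the same dimension as $W(\eta_k)$. It is a quotient of $W(\eta_k)$, so $L(\bpi^k)\cong U(\g[t])v_{\eta_k+\Lambda_0}$. The second statement and Lemma~\ref{lem:limit}(ii) give a map $L(\bpi_s)\to\bigotimes_kL(\bpi^k)$, and its image is $D$.

\subsection{Proof for $D\onto M_s(\lambda)$}

We begin with two general propositions. Call a $\hb$-submodule of a tensor product of modules $\hV(\Lambda)$ \emph{admissible} if it is obtained from the trivial module $\C$ by finitely many operations
\[
T\mapsto F_iT\quad(i\in\widehat I),\qquad T\mapsto v_\Lambda\otimes T\quad(\Lambda\in\widehat P^+).
\]

\begin{Proposition}\label{prop:ext}
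Let $T$ be admissible, and let $N$ be a $\hp_i$-module that is integrable over $\langle e_i,\alpha_i^\vee,f_i\rangle$. Then every $\hb$-homomorphism $T\to N$ extends to a $\hp_i$-homomorphism $F_iT\to N$.
\end{Proposition}

\begin{proof}
Since $U(\hp_i)=\C[f_i]\,U(\hb)$, an extension that commutes with $f_i$ is $\hp_i$-linear. By Lemma~\ref{lem:sl2} it is therefore enough to prove
\begin{equation}\label{eq:tight}
\dim F_iT=\chi_i(T).
\end{equation}

Let $\Lambda^1,\dots,\Lambda^r$ be the weights used to build $T$, in the order of their use. Add mutually nonadjacent nodes $1',\dots,r'$ to $\widehat I$, joining $k'$ to $j\in\widehat I$ by $\Lambda^k(\alpha_j^\vee)$ edges. Let $\widetilde\g$ be the resulting symmetric Kac--Moody algebra. Let $\tV$ be the integrable $\widetilde\g$-module generated by a highest weight vector $u$ whose weight is $0$ on the old simple coroots and $1$ on the new ones. It is graded by the numbers of occurrences of $f_{1'},\dots,f_{r'}$. Let $\tV_k$ be the component in which $f_{1'},\dots,f_{k'}$ occur once and the others do not occur.

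Under the adjoint action of $\hg'=[\hg,\hg]$, the element $f_{k'}$ is a highest weight vector of weight $\Lambda^k$. By the Serre relations it generates a copy of $\hV(\Lambda^k)$ in $\widetilde\g$. This gives $\hg'$-homomorphisms
\[
\phi_k\colon\hV(\Lambda^k)\otimes\dots\otimes\hV(\Lambda^1)\to\tV_k,\qquad x_k\otimes\dots\otimes x_1\mapsto x_k\cdots x_1u .
\]
Apply to $\C u$ the operations that build $T$, with $F_{k'}$ in place of $v_{\Lambda^k}\otimes{}$. At each stage we have an admissible module $T'$, with $k$ tensor factors say, and an ordinary Demazure module $\tT\subseteq\tV$. We claim that $\phi_k$ maps $T'$ bijectively onto $\tT_k=\tT\cap\tV_k$. This is clear at the start.

Suppose that the next operation is $v_{\Lambda^{k+1}}\otimes{}$, and write $j=(k+1)'$. Since $f_j$ has not yet been used, $F_j\tT\cap\tV_{k+1}=f_j\tT_k$. On $\tV_k$ the operator $e_j$ is zero and $\alpha_j^\vee$ has positive eigenvalues, so $f_j$ is injective there. The claim persists, because $\phi_{k+1}(v_{\Lambda^{k+1}}\otimes y)=f_j\phi_k(y)$.

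Suppose that the next operation is $F_j$ with $j\in\widehat I$. It preserves the grading, so $F_j\tT\cap\tV_k=F_j\tT_k=\phi_k(F_jT')$. The inequality of Lemma~\ref{lem:sl2} holds for each graded component of $\tT$. By Theorem~\ref{thm:dem} it is an equality for $\tT$, hence for each component. Therefore
\[
\dim F_jT'\ \ge\ \dim F_j\tT_k\ =\ \chi_j(\tT_k)\ =\ \chi_j(T')\ \ge\ \dim F_jT'.
\]
So equality holds throughout, and the claim persists. The same computation with $T'=T$ and $j=i$ gives~\eqref{eq:tight}.
\end{proof}

For a sequence $\Xi=(\xi_1,\dots,\xi_p)$ in $\widehat W\widehat P^+$ and $\alpha\in\widehat\Delta_+$, put
\[
\rho(\alpha)=\sum_{k=1}^p\max\{0,-(\xi_k,\alpha)\},\qquad \Phi=\{\alpha\in\widehat\Delta_+\mid\rho(\alpha)>0\}.
\]
The set $\Phi$ is finite and consists of real roots. Let $N(\Xi)$ be the $\hb$-module generated by a vector $v$ of weight $\xi_1+\dots+\xi_p$ with the relations
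\begin{equation}\label{eq:N}
x^{\rho(\alpha)+1}v=0\qquad(\alpha\in\widehat\Delta_+,\ x\in\hg_\alpha).
\end{equation}
Each extremal vector $v_{\xi_k}$ is killed by $x^{\max\{0,-(\xi_k,\alpha)\}+1}$. So $v_\Xi$ satisfies \eqref{eq:N}, and there is a surjection $N(\Xi)\onto D(\Xi)$.

\begin{Proposition}\label{prop:pres}
Assume the following two conditions.
\begin{itemize}
\item[\rm(a)] There are no $\alpha\in\widehat\Delta_+$ and $k<l$ with $(\xi_k,\alpha)<0<(\xi_l,\alpha)$.
\item[\rm(b)] If $\alpha,\beta\in\Phi$ are distinct, then $\alpha-\beta\notin\Phi$ and $2\alpha-\beta\notin\Phi$.
\end{itemize}
Then $D(\Xi)$ is admissible, and $N(\Xi)\to D(\Xi)$ is an isomorphism.
\end{Proposition}

\begin{proof}
We use induction on $p+|\Phi|$, the case $p=0$ being trivial. If $\xi_1$ is dominant, then $D(\Xi)=v_{\xi_1}\otimes D(\xi_2,\dots,\xi_p)$, and deleting $\xi_1$ does not change $\rho$. So the induction hypothesis applies.

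Otherwise choose $i$ with $(\xi_1,\alpha_i)<0$. Then $\alpha_i\in\Phi$, and $(\xi_k,\alpha_i)\le0$ for all $k$ by~(a). Put $m=\rho(\alpha_i)$ and $\Xi'=(s_i\xi_1,\dots,s_i\xi_p)$. The function $\rho'$ of $\Xi'$ is given by
\begin{equation}\label{eq:rho}
\rho'(\alpha_i)=0,\qquad\rho'(s_i\alpha)=\rho(\alpha)\quad(\alpha\ne\alpha_i).
\end{equation}
Thus $\Xi'$ satisfies (a), and its set $\Phi'=s_i(\Phi\setminus\{\alpha_i\})$ is smaller and satisfies~(b). We have $f_iv_\Xi=0$, and we may take $v_{\Xi'}=e_i^mv_\Xi$. Hence $D(\Xi)=F_iD(\Xi')$, and this module is admissible.

Next we show that $N(\Xi)$ is a $\hp_i$-module with $f_iv=0$. Consider the $\hp_i$-module generated by a vector $v$ of weight $\sum_k\xi_k$ with the single further relation $f_iv=0$. It is free over $U(\hn)$, so $N(\Xi)$ is its quotient by the $\hb$-submodule $R$ generated by the vectors in \eqref{eq:N}. It suffices to check that $f_i$ maps these generators into $R$. There are three cases.
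\begin{itemize}
\item If $\alpha=\alpha_i$, then $f_ie_i^{m+1}v=0$, because $\alpha_i^\vee v=-mv$.
\item If $\alpha\notin\Phi$, then $(\xi_k,\alpha-\alpha_i)\ge(\xi_k,\alpha)\ge0$ for all $k$. So $\alpha-\alpha_i\notin\Phi$, and $f_ixv=[f_i,x]v\in R$.
\item If $\alpha\in\Phi\setminus\{\alpha_i\}$, put $r=\rho(\alpha)$. Since $3\alpha-\alpha_i$ is not a root,
\[
f_ix^{r+1}v=(r+1)\,x^r[f_i,x]v+\tbinom{r+1}2\,x^{r-1}[[f_i,x],x]v .
\]
The two brackets lie in $\hn$ and have weights $\alpha-\alpha_i$ and $2\alpha-\alpha_i$. By (b) these weights are not in $\Phi$, so both terms lie in $R$.
\end{itemize}

The operators $e_i$ and $f_i$ are nilpotent on $v$, hence locally nilpotent on $N(\Xi)$. So the usual lift of $s_i$ acts on $N(\Xi)$, and it takes $v$ to a multiple of $e_i^mv$. By \eqref{eq:rho}, the vector $e_i^mv$ satisfies the relations of $N(\Xi')$. The induction hypothesis now gives a $\hb$-homomorphism $D(\Xi')\to N(\Xi)$ with $e_i^mv_\Xi\mapsto e_i^mv$. By Proposition~\ref{prop:ext} it extends to $F_iD(\Xi')=D(\Xi)$. Applying $f_i^m$ shows that the extension sends $v_\Xi$ to $v$, so it is inverse to $N(\Xi)\to D(\Xi)$.
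\end{proof}

We return to the columns. The diagram automorphism exchanging $n-1$ and $n$ lets us assume that either $s=n-1$, or $s=1$ and $\lambda_{n-1}\le\lambda_n$. Every column then occurs in the corresponding list
\begin{equation}\label{eq:list}
\begin{array}{ll}
s=1:&\varpi_n,\ \zeta_1,\ \zeta_2,\ \dots,\ \zeta_{n-1};\\[2pt]
s=n-1:&\varpi_{n-1},\ \varpi_n,\ \zeta_1,\ \zeta_1+\varpi_n,\ \zeta_2,\ \zeta_2+\varpi_n,\ \dots,\ \zeta_{n-3}+\varpi_n,\ \zeta_{n-2}.
\end{array}
\end{equation}
Let $\Xi$ consist of the weights $\eta_k+\Lambda_0$, rearranged in the order of this list. Then $\rho$ vanishes except on the roots $r\delta-\beta$ with $\beta\in\Delta_+$ and $r\ge1$, where it takes the value
\[
\rho_r(\beta):=\sum_{k=1}^p\max\{0,(\eta_k,\beta)-r\}.
\]

\begin{Lemma}\label{lem:ab}
The sequence $\Xi$ satisfies {\rm(a)} and {\rm(b)}.
\end{Lemma}

\begin{proof}
For (a), it is enough that $(\eta'-\eta,\beta)\ge-1$ whenever $\beta\in\Delta_+$ and $\eta$ precedes $\eta'$ in \eqref{eq:list}. This is clear if $\eta$ is one of the minuscule weights $\varpi_{n-1},\varpi_n$. Otherwise the coordinates of $\eta'-\eta$ all lie in $\{0,1\}$, all in $\{\frac12,\frac32\}$, or all in $\{-\frac12,\frac12\}$, and the inequality follows.

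Every column $\eta$ has $(\eta,\epsilon_i-\epsilon_j)\le1$ and $(\eta,\epsilon_i+\epsilon_j)\le3$. So
\[
\Phi\subseteq\{r\delta-\epsilon_i-\epsilon_j\mid i<j,\ r\in\{1,2\}\}.
\]
On this set the sum of the $\epsilon$-coordinates is $-2$, which rules out $\alpha-\beta\in\Phi$. Each coordinate, including that of $\delta$, takes only two values, which rules out $2\alpha-\beta\in\Phi$ for $\alpha\neq\beta$.
\end{proof}

It remains to check the relations \eqref{eq:N} in $M_s(\lambda)$.

\begin{Lemma}\label{lem:heis}
Let $x,y$ be operators that commute with $z=[x,y]$. If $x^{A+1}v=y^{B+1}v=0$, then $z^{A+B+1}v=0$.
\end{Lemma}

\begin{proof}
We show that $z^{A+B+1-i}x^iv=0$ by descending induction on $i$, from $A$ to $0$. In the identity $z^{A-i}x^{i+B+1}y^{B+1}v=0$, move every $x$ to the right. The result is a linear combination of the vectors $y^{j-i}z^{A+B+1-j}x^jv$ with $i\le j\le i+B+1$, and the coefficient for $j=i$ is nonzero. The terms with $j>i$ vanish, by induction if $j\le A$ and by hypothesis if $j>A$.
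\end{proof}

\begin{Lemma}\label{lem:rel}
In $M_s(\lambda)$ we have $(f_\beta\otimes t^r)^{\rho_r(\beta)+1}v=0$ for all $\beta\in\Delta_+$ and $r\ge1$.
\end{Lemma}

\begin{proof}
For $r\ge0$, let $\nu_r(\beta)$ be the least $A\ge0$ with $(f_\beta\otimes t^r)^{A+1}v=0$, or $\infty$ if there is none. We must show that $\nu_r\le\rho_r$ for $r\ge1$. We use three rules:
\[
\nu_0(\beta)\le(\lambda,\beta),\qquad
\nu_r(\beta)=0\ \ (\beta\in\Delta_+^{(s)},\ r\ge1),\qquad
\nu_{r+r'}(\beta+\gamma)\le\nu_r(\beta)+\nu_{r'}(\gamma).
\]
The first holds because $M_s(\lambda)$ is integrable over $\g$. The second follows from the defining relations by applying $t\mathfrak h[t]$. The third, for $\beta,\gamma,\beta+\gamma\in\Delta_+$, is Lemma~\ref{lem:heis}. All the roots $\epsilon_i-\epsilon_j$ lie in $\Delta_+^{(s)}$, so let $\beta=\epsilon_i+\epsilon_j$ with $i<j$.

\emph{Case $s=1$.} If $j=n$, then $\beta\in\Delta_+^{(s)}$. If $j<n$, then $\beta=(\epsilon_i+\epsilon_n)+(\epsilon_j-\epsilon_n)$, and both summands lie in $\Delta_+^{(s)}$. Hence $\nu_r(\beta)=0$ for $r\ge2$, and $\nu_1(\beta)\le\lambda_j+\dots+\lambda_{n-1}$. This sum counts the columns $\zeta_l$ with $l\ge j$, so it equals $\rho_1(\beta)$.

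\emph{Case $s=n-1$.} If $i\ge n-2$, then $\beta\in\Delta_+^{(s)}$, so assume $i\le n-3$. For each $h\le n-2$, the number of columns $\zeta_l+\varpi_n$ with $l\ge h$ is
\[
\mu_h=\min\{\lambda_n,\ \lambda_h+\dots+\lambda_{n-3}\},
\]
where $\mu_{n-2}=0$. If $j\ge n-1$, write $\{j,j'\}=\{n-1,n\}$. Then
\[
\beta=(\epsilon_i-\epsilon_{j'})+\alpha_n=(\epsilon_{n-2}+\epsilon_j)+(\epsilon_i-\epsilon_{n-2}),
\]
and all four summands lie in $\Delta_+^{(s)}$. Hence $\nu_r(\beta)=0$ for $r\ge2$, and $\nu_1(\beta)\le\mu_i=\rho_1(\beta)$. If $j\le n-2$, we use
\[
\beta=(\epsilon_i+\epsilon_{n-1})+(\epsilon_j-\epsilon_{n-1})=(\epsilon_i-\epsilon_n)+(\epsilon_j+\epsilon_n)
\]
and the bounds just found. The first decomposition gives $\nu_1(\beta)\le\mu_i+\lambda_j+\dots+\lambda_{n-2}=\rho_1(\beta)$. The second gives $\nu_2(\beta)\le\mu_j=\rho_2(\beta)$, and $\nu_r(\beta)=0$ for $r\ge3$.
\end{proof}

We can now finish the proof. The relations of $M_s(\lambda)$ are homogeneous in $t$, so we may let $d$ act on it by the degree and $K$ by the scalar $p$. By \eqref{eq:weyl} and Lemma~\ref{lem:rel}, its generator satisfies \eqref{eq:N}. Proposition~\ref{prop:pres} and Lemma~\ref{lem:ab} show that $D(\Xi)$ is admissible, and give a $\hb$-homomorphism
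\[
D(\Xi)\to M_s(\lambda),\qquad v_\Xi\mapsto v .
\]
Apply the operations $F_i$ with $i\in I$ repeatedly to $D(\Xi)$. Since $U(\g)D(\Xi)$ is finite-dimensional, we arrive after finitely many steps at $U(\g[t])v_\Xi\cong D$. As $M_s(\lambda)$ is integrable over $\g$, Proposition~\ref{prop:ext} extends the homomorphism at each step. Applied once more with $T=D=F_iD$, it shows that the resulting map commutes with every $f_i$, $i\in I$. This is the required surjection $D\onto M_s(\lambda)$, and Theorems~\ref{thm:1} and~\ref{thm:2} are proved.

\end{document}
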